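# Neton Gaps: Lowest Vibrations of Small-World Networks at Every Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove leading-order formulas for the lowest vibration frequencies of the Watts–Strogatz network of size $N$, for every fixed rewiring probability $0<P<1$ and every interaction range $2\le r\ll N$. The gap $\omega_c$ changes character when $r$ is of order $\sqrt{\ln N}$. At shorter ranges it is set by rare unrewired stretches, and $\omega_c\simeq A/\ln N$ with an explicit $A$. At the threshold it obeys a variational formula, which reduces to one quadrature for small $P$. For $\sqrt{\ln N}\ll r\ll\ln N$ we find $\omega_c^2\simeq r\min(2P,1)$, so the gap saturates at $P=1/2$. A second crossover, at $r$ of order $\ln N$, restores the mean-field value $2rP$. The formulas extend to the $n$th level for all $n\ll N/r$, and at fixed $r$ they give a stretched-exponential specific heat.

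---

Networks that combine local order with a few long links are commonly modelled by the Watts–Strogatz (WS) construction [1], in which each edge of a ring of range $r$ is rewired with probability $P$. The slowest vibration, diffusion or synchronization on such a network is governed by the bottom of its Laplacian spectrum.

Kim, Hong and Choi [2] studied this spectrum as a problem of lattice vibrations, whose quanta they named netons. Diagonalizing networks of up to 800 vertices, they found for $r\ge2$ a gap $\omega_c$ that grows linearly at small $P$ and saturates at large $P$. Other work points in two opposite directions. For a ring with added shortcuts, Monasson [3] argued heuristically that rare intact stretches fill the gap with a Lifshitz tail (see also [4]). For that model with fixed parameters, the mixing time was proved to be of order $\ln^2N$, without a leading constant [5–7]. The mean-field theory of Grabow, Grosskinsky and Timme [8] instead predicts a true gap, $\omega_c^2\simeq2rP$ for $r\ll N$, although their numerics deviate from it at small degree and for $P$ near one. Recent rigorous work on the rewired model gives its local limit [9] and a semicircle law for its adjacency matrix [10], neither of which controls the lowest levels. To our knowledge it has remained open where one picture gives way to the other, and what lies between them.

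The aim of this paper is to settle this question by computing the gap, and the low levels above it, for all ranges $2\le r\ll N$. We borrow the optimal-fluctuation picture of spectral tails [11], the counting of connected sets [6,7,12], rearrangement on graphs [13], the separation of large and small vector components [14], and IMS localization [15]. The forms in which we need them are proved below.

The network has vertices $i\in\mathbb Z_N$, and each vertex is the *tail* of $r$ edges $(i,j)$, $j=1,\dots,r$. Independently of the others, the edge $(i,j)$ is *local*, with *head* $i+j$, with probability $1-P$. Otherwise it is a *shortcut*, with a head uniform on $\mathbb Z_N$. Parallel edges are allowed and act as parallel springs, and loops exert no force. With unit masses and springs, the squared frequencies are the eigenvalues of the form

$$Q(f)=\sum_{\rm edges}(f_{\rm tail}-f_{\rm head})^2. \tag{1}$$

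We order them as $0=\omega_0\le\omega_1\le\cdots$, so that $\omega_c=\omega_1$. For the level $n$ we put $s=\ln(N/n)$, which is $\ln(2\pi/q)$ in terms of the quasi-wavenumber $q$ of [2].

The answer involves three ingredients. The first is the set of constants

$$\sigma^2=\frac{r(r+1)(2r+1)}6,\qquad \kappa=r[P-\ln(1-P)],\qquad A=\frac\pi2\,\sigma\kappa . \tag{2}$$

For the second, let $\ell(a,b)=-\ln[(1-P)e^{-(a-b)^2}+Pe^{-a^2}]$, and define on $L^2(\mathbb R)$

$$\mathcal E(\psi)=\int du\left[P\big(1-e^{-\psi(u)^2}\big)+\int_0^1dv\,\ell\big(\psi(u),\psi(u+v)\big)\right], \tag{3}$$

$$\Phi(x)=\inf_{\phi\ne0}F_\phi(x),\qquad F_\phi(x)=\sup_{t>0}\frac{\mathcal E(t\phi)-x}{t^2\|\phi\|^2}. \tag{4}$$

The third is

$$\Delta(y)=\sup_{\theta>0}\frac{\eta(\theta)-y}{\theta},\qquad \eta(\theta)=\theta-\ln[P+(1-P)e^{-\theta}]+P(1-e^{-\theta}). \tag{5}$$

The function $\Delta$ decreases continuously from $\Delta(0)=2$ and equals 1 for $y\ge P-\ln P$. We set $\Delta(\infty)=1$.

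**Theorem.** *Fix $0<P<1$. Let $N\to\infty$, with $r\ge2$ and $n\ge1$ depending on $N$ in any way such that $nr/N\to0$. Then, in probability,*

- **(I)** *$s\,\omega_n/A\to1$ if $s/r^2\to\infty$;*
- **(II)** *$\omega_n^2/r\to\Phi(x)$ if $s/r^2\to x\in(0,\infty)$;*
- **(III)** *$\omega_n^2/r\to\min\{2P,\Delta(y)\}$ if $s/r^2\to0$ and $s/r\to y\in[0,\infty]$.*

Every admissible sequence has a subsequence in one of these cases. We shall also show that $\Phi$ is continuous and nonincreasing, with

$$0<\Phi(x)<2P,\qquad \Phi(0+)=\min(2P,1),\qquad \Phi(x)\simeq\frac{\pi^2[P-\ln(1-P)]^2}{12x^2}\quad(x\to\infty). \tag{6}$$

The gap corresponds to $s=\ln N$. By (I) it tends to zero exactly when $r\ll(\ln N)^{2/5}$. At fixed $r$ and small $P$ it is $\pi\sigma rP/\ln N$, so the linear law of [2] holds, with a slope that vanishes slowly as the network grows. For $\sqrt{\ln N}\ll r\ll\ln N$, case (III) gives $\omega_c^2\simeq r\min(2P,1)$.

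The theorem also fixes the exact domain of mean-field theory. For $P\le1/2$, the relation $\omega_c^2\simeq2rP$ holds if and only if $r/\sqrt{\ln N}\to\infty$. For $P>1/2$ it holds if and only if

$$\limsup\frac{\ln N}{r}\le\max_{\theta>0}\,[\eta(\theta)-2P\theta]. \tag{7}$$

For small $P$ the crossover (II) is explicit. Given $0<\mu<1$, let $U_\mu(a)=1-e^{-a^2}-\mu a^2$, let $a_*$ be its positive zero, and put

$$J(\mu)=4\int_0^{a_*}\sqrt{U_\mu(a)}\,da. \tag{8}$$

This function decreases strictly from $\infty$ to 0, and we shall prove that

$$\lim_{P\to0}\frac{1}{2P}\,\Phi\Big(\sqrt{2P/3}\;J(\mu)\Big)=\mu. \tag{9}$$

Thus $\omega_c^2\simeq2rP\mu$, where $\mu$ solves $J(\mu)=\sqrt{3/(2P)}\,\ln N/r^2$. The limits $J\simeq\pi/\sqrt\mu$ and $J\simeq\frac83(1-\mu)^{3/2}$ are the Lifshitz and Halperin forms known for one-dimensional impurities [11]. Between them the gap passes from $\omega_c\propto P$ to $\omega_c\propto\sqrt P$.

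At fixed $r$ we shall also obtain the specific heat per atom, with $N\to\infty$ taken first:

$$\ln c_v\simeq-2\sqrt{A/T}\qquad(T\to0). \tag{10}$$

We now turn to the proofs. Throughout, $\epsilon>0$ is small and fixed, and "whp" means with probability tending to one. Positive constants $c,C$ may depend on $P$ and on fixed auxiliary parameters, but not on $N$, $r$ or $n$.

It helps to make the incoming shortcuts independent. Let $V_i=V_i^{\rm out}+V_i^{\rm in}$ count the shortcut tails and heads at $i$. Draw the heads in order from an infinite sequence of independent uniform vertices. Let $Z_i^\pm$ count the occurrences of $i$ in an initial segment whose length is an independent Poisson variable of mean $NrP(1\pm N^{-1/3})$. For each sign, the $Z_i^\pm$ are independent Poisson variables of mean $rP(1\pm N^{-1/3})$, and they are independent of which edges are rewired. By Chebyshev's inequality, whp $Z_i^-\le V_i^{\rm in}\le Z_i^+$ for all $i$.

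We first prove the **upper bound in (I)**. For sequences $u_1,u_2,\dots$ vanishing beyond $L$, put

$$Q_*(u)=\sum_{l\ge1}\sum_{j=1}^r(u_l-u_{l+j})^2 .$$

The minimum of $\sum_{l\ge1}(u_l-u_{l+1})^2/\|u\|^2$ over such sequences is $\nu_L^2$, where $\nu_L=2\sin[\pi/(4L+2)]$. By the Cauchy–Schwarz inequality, the minimizer has $Q_*(u)\le\sigma^2\nu_L^2\|u\|^2$.

Take $L=\lfloor(1-\epsilon)s/\kappa\rfloor$, and divide the ring into cells, each a buffer of $r$ vertices followed by a stretch of $L$ vertices. Call the stretch a trap if all edges with tails in it are local, the $r(r+1)/2$ edges that would enter it from the buffer are rewired, and $Z^+$ vanishes on it. These events are independent for different cells. Since $r^2=o(s)$, each has probability $e^{-\kappa L-o(s)}$.

The expected number of traps is therefore much larger than $Ne^{-s}=n$, and whp there are at least $n+1$. No edge joins two traps, and a function carried by a trap has $Q=Q_*$. The min–max principle gives $\omega_n\le\sigma\nu_L=(1+o(1))A/[(1-\epsilon)s]$.

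The **lower bound in (I)** starts from a count of sets with small boundary. Let $\partial S$ be the number of edges with exactly one end in $S$. Call $S$ *weak* if it is connected and $\partial S\le\delta r|S|$. Call it *defective* if the edges inside it include a cycle directed from tails to heads (a loop counts), or two edges with the same tail and head. We claim that there are small $z,\delta>0$, depending only on $P$ and $\epsilon$, such that for $L\le zN$

$$\begin{aligned}\mathbb E\,\#\{\text{weak sets of size }L\}&\le Ne^{-(1-\epsilon)\kappa L},\\ \mathbb E\,\#\{\text{defective weak sets of size }L\}&\le CrL^2e^{-(1-\epsilon)\kappa L}\quad\text{if also } rL<N.\end{aligned} \tag{11}$$

Split $S$ into *pieces* at the steps longer than $r$ between consecutive elements on the ring, and let $p$ be the number of pieces. Only shortcuts join different pieces, so a connected $S$ contains $p-1$ shortcuts forming a spanning tree of the pieces. List the vertices as $x_1,\dots,x_L$, taking each piece from left to right. Take the pieces in breadth-first order, with children ordered by the list position of the vertex from which they hang. Then $S$ and its tree are determined by:

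1. the vertex $x_1$;
2. for each $l<L$, a label that is either the step $x_{l+1}-x_l\in\{1,\dots,r\}$ or "new piece";
3. the $p-1$ list positions at which pieces are attached to their parents;
4. the number of children hanging from each list position;
5. the tree shortcuts themselves.

When the tree shortcuts are chosen in order, one end of each is already known. The probabilities of all possible shortcuts with a given end sum to at most $2r$, so item 5 contributes a factor of at most $(2r)^{p-1}$.

Let $m$ be the number of labels other than 1, and let $b$ be the number of edges $(i,j)$ with $i\in S$ and $i+j\notin S$. Then $b\ge m$. Also $b\ge r(p-1)$, because when $p\ge2$ the last vertex of each piece contributes $r$. Since $r\ge2$,

$$b-(p-1)\ge b/2\ge[m+r(p-1)]/4 .$$

We estimate $\mathbb E z^{\partial S}$ edge by edge. Put $\alpha=L/N\le z$, $\beta=1-P+2z$ and $w=(2z/\beta)^{1/4}$. An edge $(i,j)$ with $i\in S$ contributes at most $\beta$ if $i+j\in S$, and at most $2z$ otherwise. An edge with tail outside $S$ contributes at most $1-(1-z)P\alpha$. Omitting a prescribed edge from this product costs at most a factor $1/(2z)$. The edges other than the tree shortcuts thus contribute at most

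$$\beta^{rL}e^{-(1-z)^2PrL}\,w^m\,(w^r/\beta)^{p-1}.$$

For $w\le1/2$ we have $2rw^r/\beta\le w\cdot4w/\beta$. Assign the factor $w^m$ to item 2, $w^{p-1}$ to item 3 and $(4w/\beta)^{p-1}$ to item 4, and sum over these items freely. This gives

$$\mathbb E\sum_{S\ {\rm connected},\ |S|=L}z^{\partial S}\le N\beta^{rL}e^{-(1-z)^2PrL}\left[\frac{(1+rw)(1+w)}{1-4w/\beta}\right]^L. \tag{12}$$

For small $z$ the right side is at most $Ne^{-(1-\epsilon/2)\kappa L}$, uniformly in $r$ and $L$. Markov's inequality, with $\delta$ small, gives the first bound in (11).

If $rL<N$, local edges inside $S$ cannot wind around the ring. A defective connected set then contains a shortcut besides those of the tree. Prescribing it multiplies (12) by at most $rL^2/(2zN)$, which gives the second bound.

Larger sets are handled by a transfer matrix. Let $\alpha=|S|/N\le1/2$, let $\tau$ be the indicator of $S$, and put $\pi_1=\alpha$, $\pi_0=1-\alpha$. The edge $(i,j)$ avoids the boundary with probability $R(\tau_{i+j},\tau_i)$, where $R(\tau',\tau)=(1-P)\mathbf 1[\tau'=\tau]+P\pi_\tau$. This is a stochastic $2\times2$ matrix with entries at most $1-P\alpha$.

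For $\alpha>z$ take $z'=Pz/6$. Sum the factors $R+z'$ of the edges $(i,1)$ over all $\tau$ as a trace, and bound each remaining factor by $1-5z'$. For each size $L$ this yields

$$\sum_{|S|=L}\mathbb E\,z'^{\,\partial S}\le2(1+2z')^N(1-5z')^{(r-1)N}\le2e^{-z'rN}.$$

After decreasing $\delta$, it follows that whp no set with $zN<|S|\le N/2$ is weak.

The same trace excludes small components. A set of size $1\le L\le zN$ contains some $i$ with $i+2\notin S$. Hence the edges $(i,2)$ with $i\in S$ all stay in $S$ with probability at most $(L/N)(1-P/2)^{L-1}$. The edges $(i,1)$ contribute at most 2 when summed over $S$. So with probability $1-O(1/N)$ every such set has $\partial S\ge1$.

Now put $L_0=\lceil(1+3\epsilon)s/\kappa\rceil$ and $\delta_0=\sqrt{r/L_0}$. In case (I), $\delta_0\to0$ and $rL_0=O(\ln N)$. Call a connected set *tame* if it has at most $L_0$ vertices and is not defective.

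Let $B$ be the union of the weak sets with $L_0<|S|\le zN$. By (11), $\mathbb E|B|\le CNse^{-(1+\epsilon)s}=o(n)$, so whp $|B|<n$. A defective connected set with $|S|\le L_0$ and $1\le\partial S<\delta_0r|S|$ is weak and has $r|S|>1/\delta_0$. By (11) the expected number of these tends to zero. Therefore, whp, *every connected set that avoids $B$ and has at most $N/2$ vertices is tame or satisfies $\partial S\ge\delta_0r|S|$.*

We next show that no tame set is softer than a trap of length $L_0$. Let $g\ge0$ be supported in a tame set, and let $u$ list its values in decreasing order. For $a,b\ge0$,

$$(a-b)_+^2=2\iint_{0\le t<t'}\mathbf 1[a>t']\,\mathbf 1[b\le t]\,dt\,dt' .$$

Consider $S=\{g>t'\}\subset S'=\{g>t\}$. As there is no directed cycle, $S$ can be ordered so that all edges inside it point forward. The vertex with $k$ successors in this order then has at least $(r-k-|S'\setminus S|)_+$ edges with heads outside $S'$. For the corresponding level sets of $u$ on the half-line this count is exact. Integration gives $Q(g)\ge Q_*(u)$.

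To bound $Q_*$ from below, define the local average $v_l=\sigma^{-2}\sum_{j=1}^rj\sum_{k=0}^{j-1}u_{l+k}$. It vanishes beyond $L_0$, and

$$v_l-v_{l+1}=\sigma^{-2}\sum_{j=1}^r j\,(u_l-u_{l+j}).$$

The Cauchy–Schwarz inequality gives $\sigma^2\nu_{L_0}^2\|v\|^2\le Q_*(u)$. The averaging weights sum to one and are each at most $3/(2r+1)$, so $\|u-v\|^2\le3Q_*(u)/(2r+1)$. Hence

$$\|g\|\le\left[\frac1{\sigma\nu_{L_0}}+\sqrt{\frac3{2r+1}}\,\right]\sqrt{Q(g)}. \tag{13}$$

Let $f\ge0$ vanish on $B$ and have at most $N/2$ nonzero values. Write $f=\int_0^\infty\sum_S\mathbf 1_S\,dt$, where $S$ runs over the components of $\{f>t\}$. Split $f=g+h$, with the tame components going into $g$ and the others into $h$. Along any edge the increments of $g$ and $h$ have the same sign, so $Q(g)$ and $Q(h)$ are at most $Q(f)$. The maximal tame components are disjoint and not adjacent, so (13) applies to $g$.

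Connected subsets of tame sets are tame. It follows that $\{h>t\}$ is the union of the components of $\{f>t\}$ that are not tame. Integrating their boundary bound, and using that each vertex is the tail of $r$ edges, we get

$$\delta_0r\|h\|^2\le\sum_{\rm edges}|h_{\rm tail}^2-h_{\rm head}^2|\le2\sqrt{rQ(h)}\,\|h\|+Q(h).$$

This implies $\|h\|\le3\sqrt{Q(h)}/(\delta_0\sqrt r)$. The term $1/(\sigma\nu_{L_0})$ in (13) is of order $\delta_0^{-2}r^{-1/2}$ and dominates both corrections, so

$$Q(f)\ge(1-o(1))\,\sigma^2\nu_{L_0}^2\|f\|^2. \tag{14}$$

The span of the lowest $n+1$ modes has a two-dimensional subspace vanishing on $B$. The median, taken as the midpoint of the middle values, is continuous and odd. So this subspace contains some $f\ne0$ with median zero. Both $f_+$ and $f_-$ satisfy (14), and $Q(f)\ge Q(f_+)+Q(f_-)$. Thus $\omega_n\ge(1-o(1))A/[(1+3\epsilon)s]$, which completes the proof of (I).

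In **cases (II) and (III)** we have $r\to\infty$, and the shortcuts can be replaced by springs to a fixed wall. Write $Q=H-2X$, where

$$H(f)=\sum_{\rm local\ edges}(f_{\rm tail}-f_{\rm head})^2+\sum_iV_if_i^2,\qquad X(f)=\sum_{\rm shortcuts}f_{\rm tail}f_{\rm head}.$$

We claim that whp, for all $f$,

$$\Big|X(f)-\frac{rP}N\Big(\sum_if_i\Big)^2\Big|\le4\epsilon\sum_i(V_i+r)f_i^2. \tag{15}$$

Put $a=\epsilon^2r$ and $\gamma=\epsilon^4/e^2$. The probability that some set of size $L=\alpha N\le\gamma N$ contains at least $aL$ shortcuts is at most

$$(e/\alpha)^L(e\alpha/\epsilon^2)^{aL}\le(e\gamma^{a/2-1})^L,$$

and the sum over $L\ge1$ tends to zero. So whp, in every set of size at most $\gamma N$, we can repeatedly delete a vertex meeting at most $2a$ of the remaining shortcuts. Assign these shortcuts to the deleted vertex $x$, and use $|f_xf_y|\le f_x^2/(2\epsilon)+\epsilon f_y^2/2$. The shortcuts inside the set then contribute at most $\epsilon\sum_i(V_i+r)f_i^2$ to $|X(f)|$.

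Next, for fixed $u,v\in\{\pm1\}^N$, Hoeffding's inequality shows that $\sum_{\rm shortcuts}u_{\rm tail}v_{\rm head}$ lies within $2N\sqrt r$ of its mean, except with probability $2e^{-2N}$. Whp this holds for all $4^N$ pairs, and hence by bilinearity for all $u,v\in[-1,1]^N$.

Normalize $\|f\|^2=N$, put $M=1/(\epsilon\sqrt\gamma)$, and let $\tilde f=f\mathbf 1[|f|\le M]$. The left side of (15) for $\tilde f$ is at most $2M^2N\sqrt r=o(rN)$. Since $|\sum f_i-\sum\tilde f_i|\le N/M\le\epsilon N$, the subtracted terms for $f$ and $\tilde f$ differ by at most $2\epsilon rN$.

Each shortcut contributing to $X(f)-X(\tilde f)$ has an end with $|f|>M$. Those whose other end has $|f|\le\epsilon M$ contribute at most $\epsilon\sum V_if_i^2$. The rest lie inside $\{|f|>\epsilon M\}$, which has at most $\gamma N$ vertices. Adding these estimates proves (15).

Let $H^\pm$ be $H$ with $V^{\rm in}$ replaced by $Z^\pm$. By (15), whp $Q\le(1+8\epsilon)H^++8\epsilon r\|f\|^2$ for all $f$, and $Q\ge(1-8\epsilon)H^--8\epsilon r\|f\|^2$ when $\sum f_i=0$. This gives two criteria for a fixed $\lambda$.

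**(U)** *If whp there are $n+1$ nonzero functions, with supports more than $r$ apart, such that $H^+(f)\le\lambda r\|f\|^2$, then whp $\omega_n^2\le(\lambda+o(1))r$.*

**(L)** *Call an arc soft if it supports some $f$ with $H^-(f)<\lambda r\|f\|^2$. If, for each fixed $K$, an arc of $4Kr$ vertices is soft with probability $o(e^{-s})$, then whp $\omega_n^2\ge(\lambda-o(1))r$.*

Criterion (U) is the min–max principle. For (L), cut the ring into segments of length between $Kr$ and $2Kr$. Choose functions $\chi_k$ with $\sum_k\chi_k^2=1$, each supported on an arc of two adjacent segments, such that on each segment the two nonzero ones are the cosine and sine of a linearly growing angle. Then

$$\sum_kH^-(\chi_kf)-H^-(f)=\sum_{{\rm local}\ (i,j)}f_if_{i+j}\sum_k[\chi_k(i)-\chi_k(i+j)]^2\le\frac{3r}{K^2}\|f\|^2 .$$

The expected number of vertices in the soft arcs of this cover is $o(n)$, so whp it is less than $n$. The functions that vanish there and sum to zero form a space of codimension at most $n$. On this space $H^-\ge(\lambda-3/K^2)r\|f\|^2$, and (L) follows by taking $K$ large.

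To verify (U) we use the Gärtner–Ellis theorem [16] in the following form. Suppose that $-a^{-1}\ln\mathbb Ee^{-\theta aY}\to\Gamma(\theta)$ as $a\to\infty$ for all real $\theta$, with $\Gamma$ finite and differentiable. Then for $x>0$,

$$\lambda>F:=\sup_{\theta>0}\frac{\Gamma(\theta)-x}\theta\quad\Longrightarrow\quad\Pr(Y<\lambda)\ge e^{-a(x+o(1))}. \tag{16}$$

Indeed, $\Gamma$ is concave and $F\le\Gamma'(0)$, so the rate function at $F$, namely $\sup_{\theta\in\mathbb R}[\Gamma(\theta)-\theta F]$, is at most $x$.

We now prove **(II)**. Since $0\le\ell(a,b)\le2(a^2+b^2)$, each $F_\phi$ is convex and nonincreasing with values in $[0,5]$. Its slope at $x$ is therefore at most $5/x$ in size, and $\Phi$ is continuous. Also $|\nabla\ell|\le C(|a|+|b|)$, so $F_\phi(x)$ is continuous in $\phi$ on the unit sphere of $L^2$. The infimum in (4) may thus be taken over continuous $\phi$ of compact support.

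For $f$ supported in an arc of length $O(r)$, let $\psi(u)=f_{\lfloor ru\rfloor}$, so that $\|f\|^2=r\|\psi\|^2$. By independence,

$$\begin{aligned}-\ln\mathbb Ee^{-H^\pm(f)}&=\sum_i\Big[rP(1\pm N^{-1/3})(1-e^{-f_i^2})+\sum_{j=1}^r\ell(f_i,f_{i+j})\Big]\\&=r^2\big[\mathcal E(\psi)+o(1)\|\psi\|^2\big],\end{aligned} \tag{17}$$

uniformly in $f$. Here we used that the integral (3) reproduces the sum over $j$, except that it gives weight $1/2$ to $j=0$ and to $j=r$.

For the upper bound take $x'<x$ and $\lambda>\Phi(x')$. Choose a continuous $\phi$ of compact support with $\|\phi\|=1$ and $F_\phi(x')<\lambda$, and put $f_i=\phi(i/r)$. By convergence of Riemann sums, $Y=H^+(f)/r^2$ satisfies the hypothesis of (16) with $a=r^2$, and $\Gamma(\theta)=\mathcal E(\sqrt\theta\phi)$ for $\theta\ge0$. Hence $H^+(f)<\lambda r^2$ with probability at least $e^{-(x'+o(1))r^2}$, while $\|f\|^2\simeq r$.

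There are $cN/r$ translates of $f$ with supports more than $r$ apart. They depend on disjoint sets of variables, and the expected number of successes is much larger than $n$. Criterion (U) and the continuity of $\Phi$ give the upper bound.

For the lower bound take $x'>x$ and $\lambda=\Phi(x')-3\epsilon$. A soft arc $W$ supports a unit vector $f\ge0$ with $H^-(f)<\lambda r$. Round its entries down to multiples of $\rho/\sqrt{|W|}$, obtaining $g$ with $\|f-g\|\le\rho$. Rounding down does not increase the wall term of $H^-$, and the local term has norm at most $4r$. So for small fixed $\rho$,

$$H^-(g)\le(\lambda+\epsilon)r\|g\|^2 .$$

The integer multipliers of $g$ sum to at most $|W|/\rho$, so there are only $e^{O(r)}$ possible $g$. By (4), each has a multiple whose step function obeys $\mathcal E(\psi)\ge x'+(\lambda+2\epsilon)\|\psi\|^2$. By (17) and the exponential Markov inequality, the last display holds for a given $g$ with probability at most $e^{-x'r^2}$. An arc is therefore soft with probability at most $e^{O(r)-x'r^2}=o(e^{-s})$, and (L) completes the proof of (II).

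In **(III)** two kinds of mode compete. A sine arch $f$ spread over $Kr$ vertices has $\mathbb EH^+(f)\le[2P+\pi^2/K^2+o(1)]r\|f\|^2$. For large $K$, Markov's inequality gives $H^+(f)\le(2P+\epsilon)r\|f\|^2$ with probability at least $c$. Since $N/r\gg n$, criterion (U) gives the upper bound $2P$.

The second kind is a single vertex. The diagonal elements of $H^\pm$ are

$$d_i^\pm=r+{\rm Binomial}(r,1-P)+Z_i^\pm .$$

They are independent for different $i$, and $-r^{-1}\ln\mathbb Ee^{-\theta d_i^\pm}\to\eta(\theta)$. For $0<y'<y$, (16) shows that $d_i^+<[\Delta(y')+\epsilon]r$ with probability at least $e^{-(y'+o(1))r}$. Using every $(r+1)$th vertex in (U) gives the upper bound $\Delta(y)$. For $y=0$ this bound is not needed.

For the lower bound, fix an arc $W$ of $4Kr$ vertices. On it $H^-(f)=\sum d_i^-f_i^2-\langle f,\mathbf Af\rangle$, where $\mathbf A$ is the adjacency matrix of the local edges in $W$. Let $\bar{\mathbf A}=\mathbb E\mathbf A$. Each of the following statements fails with probability $o(e^{-s})$.

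1. $\|\mathbf A-\bar{\mathbf A}\|\le\epsilon r$. For a fixed unit vector, Hoeffding's inequality bounds the probability of a deviation $\epsilon r/2$ of the quadratic form by $2e^{-\epsilon^2r^2/8}$. A $\frac14$-net of the sphere has $9^{|W|}=e^{O(r)}$ points, and $s=o(r^2)$.
2. The set $W_0=\{i\in W:d_i^-<(2-\epsilon)r\}$ has at most $\epsilon^2r$ elements. Each vertex belongs to it independently with probability at most $e^{-cr}$, so the failure probability is at most $2^{|W|}e^{-c\epsilon^2r^2}$.
3. All $d_i^-$ in $W$ are at least $[\Delta(y)-\epsilon]r$. This is automatic if $\Delta(y)=1$. Otherwise $y$ is finite, and the exponential Markov inequality bounds the failure probability by $4Kr\,e^{-y'r}$ for some $y'>y$.

Write $f=f_0+f_1$, where $f_0$ is the part on $W_0$. We have $\|\bar{\mathbf A}\|\le2r(1-P)$, and the columns of $\bar{\mathbf A}$ indexed by $W_0$ have Hilbert–Schmidt norm at most $\sqrt{2r|W_0|}\le\sqrt2\,\epsilon r$. Therefore

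$$\langle f,\mathbf Af\rangle\le2r(1-P)\|f_1\|^2+4\epsilon r\|f\|^2 .$$

With statements 2 and 3 this gives $H^-(f)\ge[\min\{2P,\Delta(y)\}-5\epsilon]r\|f\|^2$. Criterion (L) completes the proof of the theorem.

We next establish the **properties (6)**. Given $x_k\to0$ or $x_k\to\infty$, choose $N_k$ growing rapidly and $r_k\simeq\sqrt{\ln N_k/x_k}$. By (II), we can make $\omega_c^2/r$ approximate $\Phi(x_k)$ to any prescribed accuracy. Along the same sequence (III) with $y=\infty$, or (I), applies. This gives the two limits in (6), and positivity follows by monotonicity.

For the strict inequality, let

$$\mathcal K(\psi)=\int du\int_0^1dv\,[\psi(u)-\psi(u+v)]^2\le\tfrac13\|\psi'\|^2 .$$

Take $\phi(u)=\phi_1(\rho u)$, with $\phi_1$ a fixed smooth bump. Jensen's inequality gives $\ell(a,b)\le(1-P)(a-b)^2+Pa^2$. Also $\int(1-e^{-t^2\phi^2})\le[1-c\min(t^2,1)]\,t^2\|\phi\|^2$. Hence

$$F_\phi(x)\le2P+C\rho^2-c\inf_{t>0}\big[\min(t^2,1)+x\rho/t^2\big].$$

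For small $\rho$ the infimum is at least $\sqrt{x\rho}$, so $F_\phi(x)<2P$.

To prove the **small-$P$ law (9)**, put $x=\sqrt{2P/3}\,J(\mu)$. In this argument constants are independent of $P$, and $o(1)$ refers to $P\to0$.

For the upper bound take $\mu<\mu_1<1$ and $U=U_{\mu_1}$. Let $\psi$ be the even decaying solution of $\frac13\psi'^2=2PU(\psi)$ whose maximum is the positive zero of $U$. The function

$$G(\theta)=\int\big[\tfrac13\theta\psi'^2+2PU(\sqrt\theta\,\psi)\big]du$$

is concave. Since $\frac13\psi''=PU'(\psi)$, it is stationary at $\theta=1$, where it equals $\sqrt{2P/3}\,J(\mu_1)$. The inequality $\ell(a,b)\le(a-b)^2+P(1-e^{-a^2})/(1-P)$ then gives

$$(1-P)\,\mathcal E(t\psi)\le\sqrt{2P/3}\,J(\mu_1)+2P\mu_1t^2\|\psi\|^2 .$$

As $J(\mu_1)<J(\mu)$, we get $\Phi(x)\le2P\mu_1/(1-P)$ for small $P$.

For the lower bound take $0<\mu_2<\mu_1<\mu$ and $U=U_{\mu_1}$, with positive zero $a_*$, and let $M=8a_*$. It suffices to treat $\phi\ge0$. Put

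$$\psi=t\phi,\qquad\chi=\min(\psi,M),\qquad\bar\chi(u)=\tfrac32\int_0^1(1-v^2)\chi(u+v)\,dv .$$

Then $\bar\chi'(u)=3\int_0^1v[\chi(u+v)-\chi(u)]dv$. It follows that $\|\bar\chi'\|^2\le3\mathcal K(\chi)$ and $\|\chi-\bar\chi\|^2\le\frac32\mathcal K(\chi)$.

Suppose that $\max\bar\chi\le a_*$. We use two lower bounds on $\mathcal E(\psi)$. First, $\ell$ increases with $a^2$ and with $(a-b)^2$, and $\ln(1+\xi)\le\xi$, so

$$\mathcal E(\psi)\ge\mathcal E(\chi)\ge(1-Pe^{M^2})\,\mathcal K(\chi)+2P\int(1-e^{-\chi^2}).$$

Second, $\bar\chi(u)\le M/8$ forces $\psi(u+v)\le M/2$ for at least half of the $v\in[0,1]$. For these $v$ we have $\ell\ge\psi(u)^2/4$ whenever $\psi(u)>M$. Thus $\mathcal E(\psi)\ge\frac18\int_{\psi>M}\psi^2$.

Combine the two bounds with weights $1-16P$ and $16P$. Replacing $\chi$ by $\bar\chi$ in $2P\int(1-e^{-\chi^2})$ and in $2P\|\chi\|^2$ costs at most $C\sqrt P\,[\mathcal K(\chi)+P\|\bar\chi\|^2]$. Since $\mu_2<\mu_1$ and $U(\bar\chi)\ge0$, we obtain, uniformly in $\phi$,

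$$\mathcal E(\psi)-2P\mu_2\|\psi\|^2\ge(1-o(1))\int\big[\tfrac13\bar\chi'^2+2PU(\bar\chi)\big]+2P(1-\mu_2)\int_{\psi>M}\psi^2. \tag{18}$$

Now increase $t$ from zero. If $\max\bar\chi$ reaches $a_*$, the Modica–Mortola estimate [17] bounds the first integral from below by

$$2\sqrt{2P/3}\int|\bar\chi'|\sqrt{U(\bar\chi)}\ \ge\ \sqrt{2P/3}\,J(\mu_1).$$

As $J(\mu_1)>J(\mu)$, the right side of (18) then exceeds $x$ for small $P$. If $\max\bar\chi$ never reaches $a_*$, the last term of (18) diverges with $t$. In both cases $F_\phi(x)\ge2P\mu_2$, and (9) follows.

Finally, we derive the **specific heat (10)** at fixed $r$. In units with $\hbar=k_B=1$,

$$c_v=\frac1N\sum_{n\ge1}\mathcal C(\omega_n/T),\qquad\mathcal C(\xi)=\frac{(\xi/2)^2}{\sinh^2(\xi/2)} .$$

The function $\mathcal C$ is decreasing, at most one, and equal to $e^{-\xi}$ up to polynomial factors.

Case (I) holds along every sequence. So there is an $m_0$ such that, for each fixed integer $m\ge m_0$, whp the level $n=\lceil Ne^{-m}\rceil$ lies within a factor $1\pm\epsilon$ of $A/m$. The levels below this one give $c_v\ge e^{-m}\mathcal C((1+\epsilon)A/(mT))$, and we choose $m$ nearest to $\sqrt{A/T}$.

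For the converse, group the levels between consecutive values of $m$, up to $m_1=\lceil3\sqrt{A/T}\rceil$. Whp,

$$c_v\le2e^{-m_1}+\mathcal C\Big(\frac{(1-\epsilon)A}{m_0T}\Big)+\sum_{m=m_0}^{m_1-1}2e^{-m}\,\mathcal C\Big(\frac{(1-\epsilon)A}{(m+1)T}\Big).$$

Up to powers of $T$, the right side is at most $\exp[-2\sqrt{(1-\epsilon)A/T}]$. Letting $T\to0$ and then $\epsilon\to0$ proves (10).

To summarize, we have determined the low-lying neton frequencies of the WS network to leading order at every range $2\le r\ll N$. At fixed range the gap seen in [2] closes as $1/\ln N$, and the specific heat is a stretched exponential. The gap reaches its mean-field order of magnitude at $r$ of order $\sqrt{\ln N}$, through the crossover function $\Phi$. Beyond that point it takes the mean-field value if $P\le1/2$, while for $P>1/2$ vertices of low degree hold it down until $r$ is of order $\ln N$. The proofs keep $P$ fixed as $N\to\infty$ and allow loops and parallel edges. We have not treated a probability $P$ that vanishes with $N$, the variant that redraws repeated edges, or the case $r=1$.
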